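# A short proof of the Smoluchowski–Kramers approximation for systems of stochastic wave equations with state-dependent friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Debussche proved that a system of stochastic damped wave equations with a state-dependent friction matrix converges, as the mass vanishes, to a quasilinear parabolic system with a noise-induced drift. We give a short proof that compares the two solutions directly through one energy inequality. The proof uses fewer hypotheses and gives convergence in the endpoint space $C([0,T];H^1)\cap L^2(0,T;H^2)$.

## 1. The theorem

### Setting and statement

Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain. Let $A=-\Delta$, with Dirichlet conditions, act componentwise on $H^0=L^2(\mathcal O;\mathbb R^r)$. Write $H^s=D(A^{s/2})$, with inner product $\langle\cdot,\cdot\rangle_s$ and norm $|x|_s=|A^{s/2}x|_0$.

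Let $P_\lambda$ be the spectral projection of $A$ onto the eigenvalues at most $\lambda$. It has finite rank, and $|P_\lambda x|_{s+1}\le\sqrt\lambda\,|x|_s$. An $r\times r$ matrix acts pointwise on every $H^s$ and commutes with $A$ and $P_\lambda$.

Let $W=(W_k)$ be a sequence of independent Brownian motions. For a sequence $\psi=(\psi_k)$ in $H^s$, put $|\psi|_s^2=\sum_k|\psi_k|_s^2$ and $\psi\,dW=\sum_k\psi_k\,dW_k$. We study

$$
du=v\,dt,\qquad \mu\,dv=[-Au-g(u)v+f(u)]\,dt+\sigma(u)\,dW,\qquad (u,v)(0)=(u_0^\mu,v_0^\mu), \tag{1}
$$

under the following assumptions.

**(A1)** The map $g:H^1\to\mathbb R^{r\times r}$ is $C^2$, and $g,Dg,D^2g$ are bounded. There is $\gamma>0$ such that $\xi\cdot g(x)\xi\ge\gamma|\xi|^2$ for all $x,\xi$. Symmetry is not assumed.

**(A2)** For $x,y\in H^2$,
$$|f(x)|_1+|\sigma(x)|_1\le C(1+|x|_1),$$
$$|f(x)-f(y)|_1+|\sigma(x)-\sigma(y)|_1\le C(1+|y|_2)\,|x-y|_1 .$$

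**(A3)** For $x,y\in H^2$, we have $|\sigma(x)|_0\le C$ and $|\sigma(x)-\sigma(y)|_0\le C|x-y|_1$.

Put $b(x)=g(x)^{-1}$. Since $\xi\cdot b\xi\ge\gamma|b\xi|^2$ and $g$ is bounded, $b$ also satisfies (A1) after decreasing $\gamma$.

The frozen equation $dy=-g(x)y\,dt+\sigma(x)\,dW$ has as invariant measure the law $\nu^x$ of $\int_0^\infty e^{-sg(x)}\sigma(x)\,dW_s$. Define
$$
S(x)=\int_{H^1}[Db(x)z]\,z\;\nu^x(dz),\qquad F=bf+S,\qquad G=b\sigma .
$$
The limit equation is
$$
d\bar u=[-b(\bar u)A\bar u+F(\bar u)]\,dt+G(\bar u)\,dW,\qquad \bar u(0)=u_0. \tag{2}
$$
Solutions of (1) and (2) are adapted processes satisfying the integrated equations in $H^0$. Fix $T>0$ and set
$$
\mathcal X=C([0,T];H^1)\cap L^2(0,T;H^2),\qquad \|w\|_t^2=\sup_{s\le t}|w(s)|_1^2+\int_0^t|w(s)|_2^2\,ds .
$$

**Theorem 1.** *Assume (A1)–(A3). Let $u_0\in H^1$ and $(u_0^\mu,v_0^\mu)\in H^2\times H^1$.*

*(a) Equation (1) has a unique solution $(u_\mu,v_\mu)$ with paths in $C([0,T];H^2\times H^1)$. Equation (2) has a unique solution $\bar u$ with paths in $\mathcal X$, and $\mathbb E\|\bar u\|_T^2<\infty$.*

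*(b) Suppose that, as $\mu\to0$,*
$$
|u_0^\mu-u_0|_1\to0\qquad\text{and}\qquad \varepsilon_\mu:=\mu|u_0^\mu|_2^2+\mu^2|v_0^\mu|_1^2\to0. \tag{3}
$$
*Then $\|u_\mu-\bar u\|_T\to0$ in probability.*

### Previous results

The small-mass limit for stochastic wave equations with constant friction is due to Cerrai and Freidlin [3]; see Bréhier and Lei [1] for rates. For state-dependent matrix friction in finite dimensions, Hottovy, McDaniel, Volpe and Wehr [8] identified the extra drift through a Lyapunov equation. Cerrai and Xi [4] treated a scalar wave equation, using a change of variables that is not available for systems. Later scalar results [6, 10] also proceed by compactness.

The best previous result for (1), and the only proof I know of, is the main theorem of Cerrai and Debussche [2]. Their Hypotheses 1–5 contain (A1)–(A3), with $\sigma_k(x)$ the image under their noise coefficient of the $k$-th basis vector of the reproducing kernel space. They also require:

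- growth bounds for $f$ and $\sigma$ in $H^2$, differentiability of $\sigma$, and Lipschitz continuity of $f$ on $H^0$;
- either boundedness of $|\sigma|_1$, or further conditions on $g,f,\sigma$ in spaces $H^s$ with $s<1$.

Their data lie in $H^3\times H^2$ and satisfy $u_0^\mu\to u_0$ in $H^1$. With $\Lambda_j=|u_0^\mu|_j^2+\mu|v_0^\mu|_{j-1}^2$, they assume that $\Lambda_1$ is bounded and that $\mu^\delta\Lambda_2+\mu^{1+\delta}\Lambda_3\to0$ for some $\delta\in(0,\frac12)$. They conclude that (2) has a unique solution in $L^2(\Omega;\mathcal X)$ and that
$$
\sup_{t\le T}|u_\mu-\bar u|_\varrho+\int_0^T|u_\mu-\bar u|_\vartheta^p\,dt\to0\quad\text{in probability} \tag{4}
$$
for $\varrho<1$, $1\le\vartheta<2$ and $p<2/(\vartheta-1)$.

**Theorem 1 contains this result.** Indeed, $\varepsilon_\mu=\mu\Lambda_2$, so their data satisfy (3). The inequality $|w|_\vartheta\le|w|_1^{2-\vartheta}|w|_2^{\vartheta-1}$ gives $\int_0^T|w|_\vartheta^p\,dt\le C\|w\|_T^p$ whenever $p(\vartheta-1)\le2$. Hence (4) follows, including the endpoints $\varrho=1$, $\vartheta=2$ and, for $\vartheta>1$, $p=2/(\vartheta-1)$.

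### What is new

The main contribution is the proof. The argument in [2] uses truncated equations, fourth-moment estimates, bounds at three Sobolev levels, tightness, a resolvent-regularized corrector, Skorokhod representation and the Gyöngy–Krylov criterion. None of these is needed here.

The $H^3$ bounds in [2] arise because the second corrector acts on $Au$ as an element of $H^1$. We apply the correctors only to the modes with eigenvalue at most $\mu^{-1/3}$, where this loss of derivatives is harmless. The resulting error involves the high modes of the velocity, and their own friction absorbs it. Since the comparison is uniform in time in $H^1$, we may stop $u_\mu$ on leaving an $H^1$ ball. The basic energy identity then supplies all the a priori information we need.

Several ingredients are known. The two-corrector ansatz and a version of the multiplier in Step 2 appear in [2]. The integral formula for the Lyapunov equation is used in [8]. Removing a localization through non-explosion of the limit is as in [7]. Lemma 3 is the usual exponential-weight argument for locally monotone equations; compare [9] and the uniqueness proof in [2].

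Beyond basic stochastic calculus, we use only the classical existence theorem for Lipschitz equations, stated in Section 3.

## 2. Preliminaries

### The noise-induced drift

For $x\in H^1$, define the bilinear map
$$
\Phi_x(y,z)=\int_0^\infty\big[Db(x)\,e^{-sg(x)}y\big]\,e^{-sg(x)}z\,ds .
$$
By (A1), $|e^{-sg(x)}|\le e^{-\gamma s}$. By Duhamel's formula, the $x$-derivative of $e^{-sg(x)}$ has norm at most $Cse^{-\gamma s}$. Hence $x\mapsto\Phi_x$ is $C^1$ and, for $j=0,1$,
$$
|\Phi_x(y,z)|_j\le C|y|_1|z|_j,\qquad |(\Phi_x-\Phi_{x'})(y,z)|_j\le C|x-x'|_1|y|_1|z|_j. \tag{5}
$$
Integrating the $s$-derivative of the integrand gives the Lyapunov identity
$$
\Phi_x(g(x)y,z)+\Phi_x(y,g(x)z)=[Db(x)y]\,z. \tag{6}
$$
The Itô isometry gives the first formula below. The second follows because $\Phi_x(y,\cdot)$ is multiplication by a matrix:
$$
S(x)=\sum_k\Phi_x(\sigma_k(x),\sigma_k(x)),\qquad P_\lambda S(x)=\sum_k\Phi_x(\sigma_k(x),P_\lambda\sigma_k(x)). \tag{7}
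$$

The difference of the drifts of (2) at $x$ and $y$ is $-b(x)A(x-y)+N(x,y)$, where
$$N(x,y)=F(x)-F(y)-(b(x)-b(y))Ay .$$

**Lemma 2.** *For $x,y\in H^2$,*
$$
|F(x)-F(y)|_0+|N(x,y)|_0+|G(x)-G(y)|_1\le C(1+|y|_2)\,|x-y|_1 .
$$
*In particular, taking $y=0$, we have $|F(x)|_0+|G(x)|_1\le C(1+|x|_1)$.*

*Proof.* For $bf$, $b\sigma$ and $(b(x)-b(y))Ay$, use (A2) and the fact that $b$ is bounded and Lipschitz. By (5), (7) and Cauchy–Schwarz,
$$
\begin{aligned}
|S(x)-S(y)|_0\le C\big(&|\sigma(x)-\sigma(y)|_1|\sigma(x)|_0+|\sigma(y)|_1|\sigma(x)-\sigma(y)|_0\\
&+|x-y|_1|\sigma(y)|_1|\sigma(y)|_0\big).
\end{aligned}
$$
Now apply (A2) and (A3). ∎

### Two standard estimates

For a real Itô process $X$, let $\mathcal DX$ denote its drift. Thus $dX=\mathcal DX\,dt+dM$, where $M$ is a continuous local martingale with $M_0=0$.

Every Itô formula for a quadratic functional below is justified by applying $P_n$, using the finite-dimensional formula, and letting $n\to\infty$. The stated path regularity makes each term of the resulting identity converge.

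Suppose that $w$ has paths in $\mathcal X$ and
$$dw=(-bAw+\phi+\rho)\,dt+\psi\,dW,$$
where $b$ is evaluated along a continuous adapted process, and $|\phi|_0^2$, $|\rho|_1$, $|\psi|_1^2$ are almost surely integrable in time. Then
$$
\begin{aligned}
\mathcal D|w|_1^2&=-2\langle bw,w\rangle_2+2\langle\phi,Aw\rangle_0+2\langle\rho,w\rangle_1+|\psi|_1^2\\
&\le-\gamma|w|_2^2+C|\phi|_0^2+2|\rho|_1|w|_1+|\psi|_1^2 .
\end{aligned}\tag{8}
$$

**Lemma 3.** *Consider a sequence of stopping times $\tau\le T$, Itô processes $X\ge0$, and progressively measurable, pathwise integrable processes $Y,a,h\ge0$, such that*
$$\mathcal DX\le -Y+aX+h\qquad\text{on }[0,\tau].$$
*Suppose that $X_0$ is deterministic and tends to $0$, that $\int_0^\tau a\,dt$ is bounded in probability, and that $\int_0^\tau h\,dt\to0$ in probability. Then $\sup_{t\le\tau}X_t+\int_0^\tau Y\,dt\to0$ in probability.*

*Proof.* Fix $L,\epsilon>0$. Let $\tau'$ be the minimum of $\tau$ and the first time that $\int_0^ta\ge L$ or $\int_0^th\ge\epsilon$. Put $\Gamma_t=\exp(-\int_0^ta)$. The product rule for $\Gamma X$ gives, for $t\le\tau'$,
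$$
e^{-L}\Big(X_t+\int_0^tY\Big)\le X_0+\epsilon+\int_0^t\Gamma\,dM .
$$
Stopped at $\tau'$, the right side is a nonnegative local martingale, hence a supermartingale. Its maximal inequality yields
$$
\mathbb P\Big(\sup_{t\le\tau}\Big(X_t+\int_0^tY\Big)>\eta\Big)\le\frac{e^L(X_0+\epsilon)}\eta+\mathbb P\Big(\int_0^\tau a\ge L\Big)+\mathbb P\Big(\int_0^\tau h\ge\epsilon\Big).
$$
Take the upper limit along the sequence, then let $\epsilon\to0$, then $L\to\infty$. ∎

## 3. Existence and uniqueness: proof of Theorem 1(a)

We use the following classical fact. Consider a stochastic evolution equation in a separable Hilbert space whose linear part generates a $C_0$-semigroup. If its drift and its Hilbert–Schmidt diffusion coefficient are Lipschitz on bounded sets and grow at most linearly, it has a unique global continuous mild solution. The globally Lipschitz case is in [5, §7.1]. The general case follows by stopping, since the moment bounds depend only on the growth constant.

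**Equation (1).** The operator $(u,v)\mapsto(v,-Au/\mu)$ generates a $C_0$-group on $H^2\times H^1$. By (A1) and (A2), the coefficients $\mu^{-1}(0,f(u)-g(u)v)$ and $\mu^{-1}(0,\sigma(u))$ satisfy the conditions above on that space. Projecting by $P_n$ shows that the mild and integrated formulations agree.

**Equation (2).** By Lemma 2, the finite-dimensional equations
$$
dy_n=[-b(y_n)Ay_n+P_nF(y_n)]\,dt+P_nG(y_n)\,dW,\qquad y_n(0)=P_nu_0,
$$
have global solutions in $P_nH^0$. By (8),
$$\mathcal D|y_n|_1^2\le-\gamma|y_n|_2^2+C(1+|y_n|_1^2).$$
Since $G$ grows linearly, the Burkholder–Davis–Gundy and Gronwall inequalities give $\sup_n\mathbb E\|y_n\|_T^2<\infty$.

For $m\ge n$, apply (8) to $w=y_m-y_n$, with $b=b(y_m)$, $\rho=0$ and
$$
\phi=P_mN(y_m,y_n)+(P_m-P_n)F(y_n),\qquad \psi=P_m[G(y_m)-G(y_n)]+(P_m-P_n)G(y_n).
$$
By Lemma 2,
$$
\mathcal D|w|_1^2\le-\gamma|w|_2^2+C(1+|y_n|_2^2)|w|_1^2+Ch_n(y_n), \tag{9}
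$$
where $h_n(x)=|(I-P_n)F(x)|_0^2+|(I-P_n)G(x)|_1^2$.

The ball $\{|x|_2\le L\}$ is compact in $H^1$. On it, the functions $h_n$ are $H^1$-continuous and decrease to zero, so they converge uniformly by Dini's theorem. Outside it, $h_n(x)\le C(1+|x|_1^2)|x|_2^2/L^2$. Thus
$$
\int_0^Th_n(y_n)\,dt\le T\sup_{|x|_2\le L}h_n(x)+CL^{-2}(1+\|y_n\|_T^2)^2 .
$$
Letting $n\to\infty$ and then $L\to\infty$ shows that the left side tends to zero in probability.

Lemma 3, applied to (9) along any sequence $m=m(n)\ge n$, shows that $(y_n)$ is Cauchy in probability in $\mathcal X$. Its limit $\bar u$ solves (2) by Lemma 2, and $\mathbb E\|\bar u\|_T^2<\infty$ by Fatou's lemma. The difference of two solutions of (2) satisfies the analogue of (9) without the last term, so Lemma 3 also gives uniqueness. ∎

## 4. Convergence: proof of Theorem 1(b)

Write $(u,v)=(u_\mu,v_\mu)$. Fix $R>|u_0|_1$, and take $\mu\le1$ so small that $|u_0^\mu|_1<R$ and $\varepsilon_\mu\le1$. Set
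$$
\tau=T\wedge\inf\{t:|u(t)|_1\ge R\},\qquad \lambda=\mu^{-1/3},\qquad P=P_\lambda,\qquad Q=I-P .
$$
All estimates in Steps 1–4 are on $[0,\tau]$. Constants may depend on $R$ and $T$, but not on $\mu$. Limits are in probability as $\mu\to0$.

When no argument is shown, $g,b,f,\sigma,\Phi$ are evaluated at $u(t)$. In particular, $|f|_1+|\sigma|_1\le C$. Define the low-mode momentum, the corrector and the Gronwall weight by
$$
q=\mu Pv,\qquad \chi=bq+\Phi(q,q),\qquad a=1+|\bar u|_2^2+\mu|v|_1^2 .
$$
Note that $\chi=P\chi$ and $|q|_1\le\mu|v|_1\le\sqrt{\mu a}$.

Since $u\in C^1([0,T];H^1)$, both $b$ and $\Phi$ are $C^1$ in time. Their derivatives $\dot b=Db(u)v$ and $\dot\Phi$ have norm at most $C|v|_1$. The product rule and (1) give
$$
d(u+\mu bv)=[-bAu+bf+\mu\dot b\,v]\,dt+b\sigma\,dW. \tag{10}
$$

### Step 1. The energy identity

For $\Pi\in\{I,P,Q\}$, let $E_\Pi=\mu|\Pi u|_2^2+\mu^2|\Pi v|_1^2$. In Itô's formula the terms containing $A$ cancel, leaving
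$$
\begin{aligned}
\mathcal DE_\Pi&=-2\mu\langle g\Pi v,\Pi v\rangle_1+2\mu\langle\Pi f,\Pi v\rangle_1+|\Pi\sigma|_1^2\\
&\le-\gamma\mu|\Pi v|_1^2+C|\Pi f|_1^2+|\Pi\sigma|_1^2 .
\end{aligned}\tag{11}
$$
Take $\Pi=I$, localize the martingale, and use $E_I\ge0$. This gives $\mathbb E\int_0^\tau\mu|v|_1^2\,dt\le C$. Together with part (a),
$$
\mathbb E\int_0^\tau a\,dt\le C. \tag{12}
$$

Next take $\Pi=P$. Since $\mu|Pv|_1^2=E_P/\mu-|Pu|_2^2$ and $|Pu|_2^2\le\lambda R^2$, we get
$$\mathcal DE_P\le-\gamma E_P/\mu+C\lambda .$$
So there is a constant $C_0$ such that the drift is negative whenever $E_P>C_0\lambda\mu$. Given $t\le\tau$, integrate from the last time $s\le t$ at which $E_P(s)\le C_0\lambda\mu$, or from $0$ if there is none. This pathwise argument gives
$$
E_P(t)\le\varepsilon_\mu+C_0\lambda\mu+2\sup_{s\le\tau}|M_s|,\qquad M_t=2\int_0^t\langle q,\sigma\,dW\rangle_1 .
$$
By Doob's inequality and (12), $\mathbb E\sup_{s\le\tau}M_s^2\le C\,\mathbb E\int_0^\tau|q|_1^2\,dt\le C\mu$. Hence $\sup_{t\le\tau}E_P\to0$.

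Now $|q|_1^2\le E_P$. By (5),
$$|\chi|_1\le C(1+|q|_1)|q|_1,\qquad |\chi|_2^2\le\lambda|\chi|_1^2\le C(1+|q|_1)^2\lambda\mu\,a .$$
Using (12) once more, we obtain
$$
\sup_{t\le\tau}|q|_1\to0,\qquad \|\chi\|_\tau\to0. \tag{13}
$$

### Step 2. High modes

Let $J=\frac12|Qu|_1^2+\mu\langle Qu,bQv\rangle_1$. By Young's inequality,
$$
J\ge\tfrac14|Qu|_1^2-CE_Q. \tag{14}
$$
From (10),
$$
\mathcal DJ=-\langle Qu,bQu\rangle_2+\langle Qu,bQf\rangle_1+\mu\langle Qv,bQv\rangle_1+\mu\langle Qu,\dot b\,Qv\rangle_1 .
$$
The last term is at most $C\mu|v|_1|Qu|_1|Qv|_1\le a|Qu|_1^2+C\mu|Qv|_1^2$. Therefore
$$
\mathcal DJ\le-\gamma|Qu|_2^2+C\big(a|Qu|_1^2+\mu|Qv|_1^2+|Qf|_1^2\big). \tag{15}
$$

### Step 3. Low modes

Put $\zeta=P(f-Au)$. Then $|\zeta|_1\le C\lambda$ and
$$dq=(\zeta-gPv)\,dt+P\sigma\,dW .$$
Since $q=\mu Pv$, identity (6) gives $\Phi(gPv,q)+\Phi(q,gPv)=[Db(u)Pv]\,q$. The finite-dimensional Itô formula therefore yields
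$$
d\Phi(q,q)=\Big[-[Db(u)Pv]\,q+\sum_k\Phi(P\sigma_k,P\sigma_k)+\dot\Phi(q,q)+\Phi(\zeta,q)+\Phi(q,\zeta)\Big]dt+\kappa\,dW,
$$
where $\kappa_k=\Phi(P\sigma_k,q)+\Phi(q,P\sigma_k)$. In particular, $|\kappa|_1\le C|q|_1$.

Add this to the projection of (10) by $P$, in which $P(\mu\dot b\,v)=[Db(u)v]\,q$. By (7),
$$
d(Pu+\chi)=[-bAPu+PF(u)+\rho]\,dt+[PG(u)+\kappa]\,dW, \tag{16}
$$
where
$$
\rho=[Db(u)Qv]\,q-\sum_k\Phi(Q\sigma_k,P\sigma_k)+\dot\Phi(q,q)+\Phi(\zeta,q)+\Phi(q,\zeta).
$$
Using (5), $|q|_1\le\sqrt{\mu a}$, $|v|_1|q|_1\le a$ and $a\ge1$, we find
$$
\begin{aligned}
|\rho|_1&\le C\big(|Qv|_1|q|_1+|Q\sigma|_1+|v|_1|q|_1^2+\lambda|q|_1\big)\\
&\le C\sqrt a\,\big(\sqrt\mu\,|Qv|_1+|Q\sigma|_1+\sqrt a\,|q|_1+\lambda\sqrt\mu\big).
\end{aligned}
$$

Define the corrected error
$$w=P(u-\bar u)+\chi .$$
Subtracting the projection of (2) from (16) gives $dw=(-bAw+\phi+\rho)\,dt+\psi\,dW$, with
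$$
\phi=bA\chi+PN(u,\bar u),\qquad \psi=\kappa+P[G(u)-G(\bar u)].
$$
Apply (8), Lemma 2 and the inequality $2|\rho|_1|w|_1\le a|w|_1^2+|\rho|_1^2/a$. The result is
$$
\begin{aligned}
\mathcal D|w|_1^2\le{}&-\gamma|w|_2^2+Ca\big(|w|_1^2+|u-\bar u|_1^2+|q|_1^2\big)\\
&+C\big(\mu|Qv|_1^2+|Q\sigma|_1^2+|\chi|_2^2+\lambda^2\mu\big).
\end{aligned}\tag{17}
$$

### Step 4. Adding the estimates

Set
$$X=|w|_1^2+J+KE_Q .$$
Choose $K$, independent of $\mu$, large enough for two purposes. First, (14) gives $X\ge|w|_1^2+\frac14|Qu|_1^2$. Second, the friction term $-K\gamma\mu|Qv|_1^2$ from (11) absorbs the terms $C\mu|Qv|_1^2$ in (15) and (17).

We have
$$
u-\bar u=w+Qu-\chi-Q\bar u, \tag{18}
$$
so $|u-\bar u|_1^2\le C(X+|\chi|_1^2+|Q\bar u|_1^2)$. Also, by (A2),
$$
|Qf(u)|_1^2+|Q\sigma(u)|_1^2\le Ca|u-\bar u|_1^2+2|Qf(\bar u)|_1^2+2|Q\sigma(\bar u)|_1^2 .
$$
Adding (15), (17) and $K$ times (11) with $\Pi=Q$, we obtain
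$$
\mathcal DX\le-\gamma\big(|w|_2^2+|Qu|_2^2\big)+CaX+Ch, \tag{19}
$$
where
$$
h=a\big(|q|_1^2+|\chi|_1^2+|Q\bar u|_1^2\big)+|\chi|_2^2+\lambda^2\mu+|Qf(\bar u)|_1^2+|Q\sigma(\bar u)|_1^2 .
$$

We check the hypotheses of Lemma 3. The projections $Q$ tend strongly to zero, and hence uniformly on the compact set $\bar u([0,T])\subset H^1$. Together with dominated convergence and (A2), this gives, almost surely,
$$
\|Q\bar u\|_T\to0,\qquad \int_0^T\big(|Qf(\bar u)|_1^2+|Q\sigma(\bar u)|_1^2\big)\,dt\to0 .
$$
Combining these limits with (12), (13) and $\lambda^2\mu=\mu^{1/3}$ shows that $\int_0^\tau h\,dt\to0$. By (12), $\int_0^\tau a\,dt$ is bounded in probability. Finally, by (3),
$$
X_0\le C\big(|u_0^\mu-u_0|_1^2+|Qu_0|_1^2+\varepsilon_\mu\big)\to0 .
$$
Lemma 3 applied to (19) gives $\|w\|_\tau+\|Qu\|_\tau\to0$. By (13) and (18),
$$
\|u-\bar u\|_\tau\to0. \tag{20}
$$

### Step 5. Removing the stopping time

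Let $0<\eta<1$. If $\|\bar u\|_T\le R-1$ and $\|u-\bar u\|_\tau\le\eta$, then $|u(\tau)|_1<R$, which forces $\tau=T$. Hence (20) implies
$$
\limsup_{\mu\to0}\mathbb P\big(\|u_\mu-\bar u\|_T>\eta\big)\le\mathbb P\big(\|\bar u\|_T>R-1\big).
$$
Letting $R\to\infty$ completes the proof. ∎
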